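\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ot}{\otimes}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Regular decompositions and maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abedin, Maximov and Stolin classified the regular subalgebras of type $0$ in
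$\fg(\!(x)\!)$, and with them a family of solutions of the generalized classical
Yang-Baxter equation, by regular partitions of the root system. We give a short
proof. The root components of such a subalgebra are maximal ideals of
$F[x^{-1}]$, and the partition is regular because maximal ideals are prime.
A change of the ring gives their classifications for $\fg\times\fg$ and
$\fg(\!(x)\!)\times\fg$. We also treat their theorem on type $1$ without case
analysis. These three further statements need corrections, which we supply.
\end{abstract}

\tableofcontents

\section{Introduction}

Many integrable systems are built from a classical $r$-matrix. Skew-symmetry is
not needed for this. To obtain commuting Hamiltonians of Gaudin type
\cite{Sk}, one only asks that $r$ solve the generalized classical Yang-Baxter
equation (GCYBE)
\[
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]
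+[r^{32}(x_3,x_2),r^{13}(x_1,x_3)]=0 .
\]

Let $\fg$ be a finite-dimensional simple Lie algebra over an algebraically closed
field $F$ of characteristic $0$, with Cartan subalgebra $\fh$, root system
$\Delta$ and Casimir element $\Omega$. By \cite{AMS1}, the solutions that differ
from $y^m\Omega/(x-y)$ by a power series correspond to the subalgebras $W$ with
\[
L_m:=\fg(\!(x)\!)\times\fg[x]/x^m\fg[x]=\fD\oplus W,
\qquad \fD:=\{(f,[f])\mid f\in\fg[\![x]\!]\}.
\]
Throughout the paper we write $t:=x^{-1}$. Abedin, Maximov and Stolin \cite{AMS}
call such a subalgebra \emph{regular} if
\begin{enumerate}
\item it is stable under multiplication by $(t,0)$ and $(0,[x])$;
\item it is $\fh$-invariant, that is, normalized by all $(h,h)$ with $h\in\fh$;
\item its projection to $\fg(\!(x)\!)$ lies in $x^N\fg[t]$ for some $N$.
\end{enumerate}
It has \emph{type $0$} if one can take $N=0$.

Their main theorem, Theorem~\ref{thm:A} below, lists the regular subalgebras of
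type $0$ in $L_0=\fg(\!(x)\!)$. The proof in \cite{AMS}, the only one known to
us, first encodes $W$ by an operator on $\fg$ with vanishing Nijenhuis tensor.
It then studies the Jordan decomposition of this operator by a double induction
on the ranks of generalized eigenvectors. Finally, it obtains the $r$-matrix from
a formula of Skrypnyk.

We use none of these steps. The root components of $W$ are maximal ideals
$I_\alpha$ of $F[t]$, and the bracket imposes
$I_\alpha I_\beta\subseteq I_{\alpha+\beta}$. Since maximal ideals are prime,
this means that $I_{\alpha+\beta}$ is $I_\alpha$ or $I_\beta$, which is the
definition of a regular partition. The Cartan part and the $r$-matrix come from
division with remainder. The argument on root components works over every
commutative algebra, so it also gives the classifications for $\fg\times\fg$
and $L_1$.

Several ingredients have earlier sources. The construction of $W$ from a
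decomposition of $\fg$ into subalgebras is due to Golubchik and Sokolov
\cite{GS}. Panasyuk \cite{Pa} studied compatible Lie brackets root by root,
attaching a pair of scalars to each root. The weight decomposition of $W$ and the
divisibility relation between its root components already appear in
\cite[Section 3.1]{AMS}, where they serve as necessary conditions in the study of
positive type. Here we complete them to a criterion and derive everything from it.

\subsection{Structure of the paper}

A set $S\subseteq\Delta$ is \emph{closed} if $(S+S)\cap\Delta\subseteq S$.
A partition $\Delta=\bigsqcup_i\Delta_i$ is \emph{regular} if
$\Delta_i\cup\Delta_j$ is closed for all $i,j$, including $i=j$. Parts may be
empty. Choose $E_\alpha\in\fg_\alpha$ with $\kappa(E_\alpha,E_{-\alpha})=1$, where
$\kappa$ is the Killing form. For $S\subseteq\Delta$ and a linear map
$\phi\colon\fh\to\fh$ put
\[
H_\alpha:=[E_\alpha,E_{-\alpha}],\quad
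\fg_S:=\bigoplus_{\alpha\in S}\fg_\alpha,\quad
\Omega_S:=\sum_{\alpha\in S}E_\alpha\ot E_{-\alpha},\quad
W_\phi:=(t-\phi)\fh[t].
\]
Then $\Omega=\Omega_\fh+\Omega_\Delta$ with $\Omega_\fh\in\fh\ot\fh$.

Section~\ref{sec:prelim} contains the criterion just mentioned. In
Section~\ref{sec:type0} we deduce the main theorem, in the full form stated in
\cite[Section 3.2]{AMS}.

\begin{maintheorem}\label{thm:A}
The regular subalgebras of type $0$ in $\fg(\!(x)\!)$ are exactly the spaces
\begin{equation}\label{eq:WA}
W=W_\phi\oplus\bigoplus_{i=1}^n(t-a_i)\fg_{\Delta_i}[t],
\end{equation}
where $\Delta=\bigsqcup_{i=1}^n\Delta_i$ is a regular partition,
$a_1,\dots,a_n\in F$, and $\phi\colon\fh\to\fh$ is a linear map with
\begin{equation}\label{eq:phi}
(\phi-a_i)(\phi-a_j)H_\alpha=0
\quad\text{for }\alpha\in\Delta_i,\ -\alpha\in\Delta_j .
\end{equation}
The parts can be taken non-empty and the constants distinct, and then $W$
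determines these data up to numbering. The associated solution of the GCYBE is
\[
r(x,y)=\frac{\Omega}{x-y}+\Big(\frac{\phi}{y\phi-1}\ot1\Big)\Omega_\fh
+\sum_{i=1}^n\frac{a_i\Omega_{\Delta_i}}{a_iy-1}.
\]
\end{maintheorem}

A reader interested only in this theorem can stop after Section~\ref{sec:type0}.
The rest of the paper treats the other three theorems from the introduction of
\cite{AMS}. They do not hold exactly as printed, so we prove corrected versions
and show why the changes are needed. All comparisons refer to the arXiv text of
\cite{AMS}; the journal version may differ.

Section~\ref{sec:type1} concerns type $1$. Let $\alpha_i$ be a simple root with
coefficient $1$ in the highest root. Write $d(\alpha)\in\{-1,0,1\}$ for the
coefficient of $\alpha_i$ in a root $\alpha$, and put
\[
\Delta^{(j)}:=\{\alpha\in\Delta\mid d(\alpha)=j\},\qquad
\fP_i:=\fh[t]\oplus\bigoplus_{\alpha\in\Delta}x^{d(\alpha)}\fg_\alpha[t].
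\]
Regular subalgebras contained in $\fP_i$ are said to have \emph{type $1$}.

\begin{maintheorem}\label{thm:B}
Let $\Delta^{(0)}=\Delta_1\sqcup\Delta_2$ be a partition into closed sets and let
$a_1,a_2\in F$. Put $p_\alpha=t-a_j$ for $\alpha\in\Delta_j$ and $p_\alpha=1$ for
$\alpha\in\Delta^{(-1)}$. For $\beta\in\Delta^{(1)}$ choose monic quadratic
polynomials $p_\beta\in F[t]$ with zeros in $\{a_1,a_2\}$ such that
\begin{equation}\label{eq:chain}
p_{\beta-\gamma}\mid p_\beta\quad\text{and}\quad
p_\beta\mid p_{\beta-\gamma}\,p_\gamma
\qquad\text{for }\beta,\gamma\in\Delta^{(1)}\text{ with }\beta-\gamma\in\Delta .
\end{equation}
Let $\phi\colon\fh\to\fh$ be linear with $(p_\alpha p_{-\alpha})(\phi)H_\alpha=0$
for all $\alpha\in\Delta$. Then
\begin{equation}\label{eq:WB}
W=W_\phi\oplus\bigoplus_{\alpha\in\Delta}x^{d(\alpha)}p_\alpha\,\fg_\alpha[t]
\end{equation}
is a regular subalgebra. If $\fg$ has type $B_n$ $(n\ge2)$, $E_6$ or $E_7$, or if
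$\fg$ has type $D_n$ $(n\ge5)$ and $i=1$, then every regular subalgebra contained
in $\fP_i$ arises in this way.

The \emph{standard choice} $p_\beta=(t-a_1)(t-a_2)$ for all
$\beta\in\Delta^{(1)}$ always satisfies \eqref{eq:chain}. Its $r$-matrix is
\[
r(x,y)=\frac{\Omega}{x-y}+\Big(\frac{\phi}{y\phi-1}\ot1\Big)\Omega_\fh
+\sum_{j=1}^2\frac{a_j\Omega_{\Delta_j}}{a_jy-1}
+\frac{a_1a_2(x+y)-a_1-a_2}{(a_1y-1)(a_2y-1)}\,\Omega_{\Delta^{(1)}} .
\]
\end{maintheorem}

In \cite{AMS} only the standard choice is listed, with $a_1a_2\neq0$ so that $W$
is not also of type $0$. Example~\ref{ex:square} shows that this list is
incomplete. The proof of Theorem~\ref{thm:B} uses Maximov's theorem that regular
partitions with three or more non-empty parts exist only in type $A$. That theorem
is proved case by case in \cite{Ma}, and we include a uniform proof.

In Section~\ref{sec:gxg} we replace $F[t]$ by $F\times F$. Let
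$\fd\subseteq\fg\times\fg$ be the diagonal.

\begin{maintheorem}\label{thm:C}
The $\fh$-invariant subalgebras $\fw$ with $\fg\times\fg=\fd\oplus\fw$ are exactly
the spaces
\[
\fw=\big((\ft_+\oplus\fg_{S_+})\times(\ft_-\oplus\fg_{S_-})\big)
\oplus\{(h,\phi(h))\mid h\in\fr_+\},
\]
where $\Delta=S_+\sqcup S_-$ is a regular partition,
$\fs_\pm=\ft_\pm\oplus\fr_\pm$ are subspaces of $\fh$, the map
$\phi\colon\fr_+\to\fr_-$ is a linear isomorphism fixing no non-zero vector, and
\begin{gather}
\fh=\ft_+\oplus\ft_-\oplus(1-\phi)\fr_+,\label{eq:C1}\\
H_\alpha\in\ft_\pm\quad\text{for }\alpha\in S_\pm\cap(-S_\pm).\label{eq:C2}
\end{gather}
\end{maintheorem}

Condition \eqref{eq:C1} implies the conditions $\fh=\fs_++\fs_-$ and
$\ft_+\cap\ft_-=0$ of \cite{AMS}. Those two alone do not give the converse; see
Example~\ref{ex:C}. Finally, in Section~\ref{sec:L1} we use the ring
$F[t]\times F$.

\begin{maintheorem}\label{thm:D}
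The regular subalgebras of type $0$ in $L_1$ are exactly the spaces
\[
W=\fw\oplus(W'\times0),\qquad
W'=W_\psi\oplus\bigoplus_{i=0}^n(t-a_i)\fg_{\Delta_i}[t],
\]
where $\fw$ is as in Theorem~\ref{thm:C}, $W'$ is as in Theorem~\ref{thm:A} with
distinct constants $a_0=0,a_1,\dots,a_n$, and
\begin{itemize}
\item[\rm(i)] $S_+\subseteq\Delta_0$ and every $S_+\cup\Delta_i$ is closed;
\item[\rm(ii)] $\psi(\fs_+)=0$, and $(\psi-a_i)H_\alpha\in\ft_+$ for
$\alpha\in S_+$, $-\alpha\in\Delta_i$.
\end{itemize}
Define $P\colon\fg\to\fg$ by $\fw=\{(Pv,Pv-v)\mid v\in\fg\}$. Then the $r$-matrix
of $W$ is
\[
r(x,y)=\frac{y\Omega}{x-y}+(P\ot1)\Omega
+\Big((1-P)\frac{y\psi}{y\psi-1}\ot1\Big)\Omega_\fh
+\sum_{i=1}^n\frac{a_iy\,\Omega_{\Delta_i}}{a_iy-1}.
\]
\end{maintheorem}

In \cite[Section 4.2]{AMS} the vector $(\psi-a_i)H_\alpha$ in (ii) is required to
vanish, and the last two terms of the $r$-matrix lack the factors $y$ and $1-P$.
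See Example~\ref{ex:D} and Remark~\ref{rem:D}. Table~\ref{tab} collects the three
rings that we use.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Theorem & Lie algebra & Ring $R$ & Ideals of codimension one\\ \hline
\ref{thm:A} & $L_0$ & $F[t]$ & $(t-a)F[t]$\\ \hline
\ref{thm:C} & $\fg\times\fg$ & $F\times F$ & $F\times0$ and $0\times F$\\ \hline
\ref{thm:D} & $L_1$ & $F[t]\times F$ & $F[t]\times0$ and $(t-a)F[t]\times F$\\
\hline
\end{tabular}
\caption{The ideals that label the parts of the partition.}
\label{tab}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular partitions and maximal ideals}

Directly from the definition, the fibres of a map $c$ defined on $\Delta$ form a
regular partition if and only if
\begin{equation}\label{eq:reg}
c(\alpha+\beta)\in\{c(\alpha),c(\beta)\}
\quad\text{whenever }\alpha,\beta,\alpha+\beta\in\Delta .
\end{equation}
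In that case every union of parts is closed.

Let $K$ be a commutative unital $F$-algebra, and identify $\fg$ with
$\fg\ot1\subseteq\fg\ot K$. Since $\fh$ acts diagonalizably, the $\fh$-invariant
subspaces of $\fg\ot K$ are the spaces
\begin{equation}\label{eq:weights}
W=W_\fh\oplus\bigoplus_{\alpha\in\Delta}I_\alpha E_\alpha
\end{equation}
with subspaces $W_\fh\subseteq\fh\ot K$ and $I_\alpha\subseteq K$.

\begin{lemma}\label{lem:bracket}
Suppose that $\fh\oplus W_\fh=\fh\ot R$ for a unital subalgebra $R\subseteq K$.
Then \eqref{eq:weights} is a Lie subalgebra if and only if, for all
$\alpha,\beta\in\Delta$,
\[
RI_\alpha\subseteq I_\alpha,\qquad
I_\alpha I_{-\alpha}H_\alpha\subseteq W_\fh,\qquad
I_\alpha I_\beta\subseteq I_{\alpha+\beta}\ \text{ if }\alpha+\beta\in\Delta .
\]
\end{lemma}

\begin{proof}
The space $W_\fh$ is abelian. Since $\fh$ preserves $I_\alpha E_\alpha$, the space
$W_\fh$ preserves it if and only if $\fh\ot R$ does. This is the first condition.
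The other two arise because $[E_\alpha,E_\beta]$ is $H_\alpha$ if $\beta=-\alpha$,
a non-zero multiple of $E_{\alpha+\beta}$ if $\alpha+\beta\in\Delta$, and zero
otherwise.
\end{proof}

\begin{proposition}\label{prop:key}
Let $K=R$. The space \eqref{eq:weights} is a subalgebra with
$\fg\ot R=\fg\oplus W$ if and only if
\begin{itemize}
\item[\rm(a)] the $I_\alpha$ are ideals of codimension one, and the fibres of
$\alpha\mapsto I_\alpha$ form a regular partition;
\item[\rm(b)] $W_\fh$ is a complement of $\fh$ in $\fh\ot R$ that contains every
$I_\alpha I_{-\alpha}H_\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Complementarity means that $\fh\oplus W_\fh=\fh\ot R$ and $F\oplus I_\alpha=R$ for
all $\alpha$. Apply Lemma~\ref{lem:bracket}. Its first condition says that the
$I_\alpha$ are ideals, and an ideal is a complement of $F$ exactly when it has
codimension one. Such ideals are maximal, hence prime. So
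$I_\alpha I_\beta\subseteq I_{\alpha+\beta}$ holds if and only if
$I_{\alpha+\beta}$ contains, and therefore equals, $I_\alpha$ or $I_\beta$. This
is \eqref{eq:reg}.
\end{proof}

\subsection{Connection to the GCYBE}

We recall what is meant by the solution associated with $W$. For $m\in\{0,1\}$
expand $y^m/(x-y)=\sum_{k\ge0}e_ky^k$, where $e_k=t^{k+1}$ if $m=0$, while
$e_0=(0,-1)$ and $e_k=(t^k,0)$ for $k\geq1$ if $m=1$. Given $L_m=\fD\oplus W$, let
$\Pi\colon L_m\to\fD\cong\fg[\![x]\!]$ be the projection along $W$. With an
orthonormal basis $\{b_j\}$ of $\fg$, put
\begin{equation}\label{eq:r}
r_W(x,y):=\frac{y^m\Omega}{x-y}-\sum_{k\ge0}\sum_j\Pi(e_kb_j)\ot b_j\,y^k .
\end{equation}
Thus $r_W$ is the unique series that differs from $y^m\Omega/(x-y)$ by a power
series and whose coefficients in $y$ lie in $W\ot\fg$. By
\cite[Theorem A and its corollary]{AMS1}, it solves the GCYBE if and only if $W$
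is a subalgebra. Apart from standard facts on simple Lie algebras, this is the
only result that we quote, and the classification of subalgebras does not use it.

\section{Regular decompositions of $\fg(\!(x)\!)$}

\subsection{Decompositions of type $0$}\label{sec:type0}

Division with remainder by $t-\phi$ shows that $\fh[t]=\fh\oplus W_\phi$ and
\begin{equation}\label{eq:rem}
f(t)h\equiv f(\phi)h \pmod{W_\phi}\qquad\text{for } f\in F[t],\ h\in\fh .
\end{equation}
Every $F[t]$-submodule $V$ with $\fh[t]=\fh\oplus V$ equals $W_\phi$ for a unique
$\phi$. Indeed, the condition $th-\phi(h)\in V$ defines $\phi$. Then
$W_\phi\subseteq V$, and nested complements coincide.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\fg[\![x]\!]+\fg[t]=\fg(\!(x)\!)$ and $\fg[\![x]\!]\cap\fg[t]=\fg$. So the
regular subalgebras of type $0$ are the subalgebras of
Proposition~\ref{prop:key}, for $R=F[t]$, that are stable under $t$.

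By (a), $I_\alpha=(t-a_\alpha)F[t]$, where the fibres of $\alpha\mapsto a_\alpha$
form a regular partition. Stability under $t$ then means that $W_\fh=W_\phi$ for
some $\phi$. By \eqref{eq:rem}, condition (b) becomes
\[
(\phi-a_\alpha)(\phi-a_{-\alpha})H_\alpha=0\quad\text{for all }\alpha\in\Delta .
\]
Each of these steps is an equivalence, and $W$ determines $\phi$ and all
$a_\alpha$. Since merging parts with equal constants preserves regularity, this
proves the classification.

Let $T\colon\fg\to\fg$ act as $\phi$ on $\fh$ and as $a_\alpha$ on $\fg_\alpha$.
Then $W=(t-T)\fg[t]$, so $\Pi(t^{k+1}v)=T^{k+1}v$ for $v\in\fg$. Now \eqref{eq:r}
gives
\[
r_W-\frac{\Omega}{x-y}=-\sum_{k\ge0}y^k(T^{k+1}\ot1)\Omega
=\Big(\frac{T}{yT-1}\ot1\Big)\Omega,
\]
which is the stated formula.
\end{proof}

\subsection{Decompositions of type $1$}\label{sec:type1}

In type $1$ the root components are fractional ideals of $F[t]$, so we apply
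Lemma~\ref{lem:bracket} with $R=F[t]$ and $K=F(\!(x)\!)$.

\begin{lemma}\label{lem:type1}
The regular subalgebras contained in $\fP_i$ are exactly the spaces \eqref{eq:WB},
where each $p_\alpha\in F[t]$ is monic of degree $1+d(\alpha)$ and
\begin{equation}\label{eq:div}
(p_\alpha p_{-\alpha})(\phi)H_\alpha=0,\qquad
p_{\alpha+\beta}\mid p_\alpha p_\beta\ \text{ if }\alpha+\beta\in\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $W\subseteq\fP_i$ be an $\fh$-invariant $F[t]$-submodule complementary to
$\fg[\![x]\!]$. As before, $W_\fh=W_\phi$. Each $I_\alpha$ is a non-zero submodule
of $x^{d(\alpha)}F[t]$, so $I_\alpha=x^{d(\alpha)}p_\alpha F[t]$ with $p_\alpha$
monic. The degrees in $t$ of its non-zero elements are all the integers
$\ge\deg p_\alpha-d(\alpha)$. Hence such a module is a complement of $F[\![x]\!]$
if and only if $\deg p_\alpha=1+d(\alpha)$. Since $d$ is additive,
Lemma~\ref{lem:bracket} and \eqref{eq:rem} show that $W$ is a subalgebra if and
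only if \eqref{eq:div} holds.
\end{proof}

The next statement is the first part of \cite[Theorem A]{Ma}. Our proof uses the
sum of the roots in a part, a device familiar from Kostant's work on inversion
sets \cite{Ko}. The orthogonality argument at the end of Step 1 is the one behind
\cite[Lemma 2]{DCH}.

\begin{lemma}[Maximov]\label{lem:two}
An irreducible root system that has a regular partition with at least three
non-empty parts is of type $A$.
\end{lemma}

\begin{proof}
After merging parts we have $\Delta=C_1\sqcup C_2\sqcup C_3$ with all $C_j$
non-empty. Put $\rho_j:=\sum_{\alpha\in C_j}\alpha$.

\emph{Step 1. We show that $\rho_j\ne0$ and that, for every root $\beta$,}
\begin{equation}\label{eq:rho}
(\rho_j,\beta)>0\ \Longrightarrow\ \beta\in C_j .
\end{equation}
Let $\beta\notin C_j$. The complement of $C_j$ is closed, so $C_j$ meets each
$\beta$-string $\gamma,\gamma+\beta,\dots,\gamma+k\beta$ in
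$\Delta\setminus\{\pm\beta\}$ in an initial segment. The products with $\beta$
increase along the string and have sum zero. Hence $(\rho_j,\beta)\le0$, and the
inequality is strict if $-\beta\in C_j$. This proves \eqref{eq:rho}.

It also shows that if $\rho_j=0$, then $C_j$ and its complement are both stable
under change of sign. By irreducibility there are then $\alpha\in C_j$ and
$\beta\notin C_j$ with $(\alpha,\beta)<0$. Whichever of the two closed sets
contains the root $\alpha+\beta$ must contain both $\alpha$ and $\beta$, which is
impossible.

\emph{Step 2. We find roots orthogonal to $\rho_2$.}
Choose simple roots for which $\rho_1-\rho_3$ is dominant, and let $\theta$ be the
highest root. By \eqref{eq:rho}, the products of a root with $\rho_1$ and $\rho_3$
are never both positive or both negative. So $\rho_1$ and $-\rho_3$ are dominant.
Pick simple roots $\mu,\nu$ with $(\rho_1,\mu)>0>(\rho_3,\nu)$. Let $\sigma$ be the
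sum of the simple roots on the path from $\mu$ to $\nu$ in the Dynkin diagram, ends
included. It is a root, and \eqref{eq:rho} gives $\gamma\in C_1$ and
$-\gamma\in C_3$ for every root $\gamma\ge\sigma$.

One can pass from $\sigma$ to $\theta$ through roots by adding one simple root at a
time. So each simple root $\alpha$ occurring in $\theta-\sigma$ is a difference of
two roots $\ge\sigma$, and $\pm\alpha$ lie in the closed set $C_1\cup C_3$. By
\eqref{eq:rho}, $\rho_2$ is orthogonal to all these $\alpha$ and to $\sigma$.

\emph{Step 3. We assume that $\Delta$ is not of type $A$ and reach a
contradiction.}
A simple root $\alpha$ with coefficient $1$ in $\theta$ is then an end vertex of
the diagram. Otherwise $(\theta,\alpha^\vee)\ge0$ would force $\alpha$ to have
exactly two neighbours, both with coefficient $1$. Repeating this, the diagram
would be a chain with all coefficients $1$, which is type $A$.

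Consequently, every simple root other than $\mu,\nu$ occurs in $\theta-\sigma$.
Since $\rho_2\ne0$, Step 2 forces $\mu\ne\nu$ and
$(\rho_2,\mu)=-(\rho_2,\nu)\ne0$. As $\mu\in C_1$, we get
$(\rho_2,\mu)<0<(\rho_2,\nu)$. In particular $\mu$ and $\nu$ do not occur in
$\theta-\sigma$, so they have coefficient $1$ and are end vertices. They are not
adjacent, since $\Delta$ is not $A_2$. Thus $\tau:=\sigma-\mu-\nu$ is a root. It is
orthogonal to $\rho_2$, and adding its summands along the path shows that
$\tau\in C_1\cup C_3$. On the other hand, \eqref{eq:rho} gives
\[
\tau+\mu\in C_1,\qquad -\mu\in C_2,\qquad \tau+\nu\in C_2,\qquad -\nu\in C_3 .
\]
Hence $\tau\in(C_1\cup C_2)\cap(C_2\cup C_3)=C_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the divisibility condition in \eqref{eq:div}. It is empty if
$\alpha+\beta\in\Delta^{(-1)}$. For $\alpha,\beta\in\Delta^{(0)}$ the polynomials
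are linear, and it says that the fibres of $\alpha\mapsto p_\alpha$ form a regular
partition of $\Delta^{(0)}$. The remaining cases are exactly \eqref{eq:chain}. By
Lemma~\ref{lem:type1}, the data of the theorem therefore define a regular
subalgebra. The standard choice clearly satisfies \eqref{eq:chain}.

For the converse, take polynomials as in Lemma~\ref{lem:type1} and let $Z$ be the
set of all their zeros. It suffices to show that $|Z|\le2$. In the listed cases
$\Delta^{(0)}$ has type $B_{n-1}$, $D_5$, $E_6$ or $D_{n-1}$. By
Lemma~\ref{lem:two}, or trivially for $B_1$, the $p_\alpha$ with
$\alpha\in\Delta^{(0)}$ have at most two zeros in total. We may thus assume that
some $c\in Z$ is not among these zeros.

The set $\{\alpha\mid p_\alpha(c)\ne0\}$ is closed by \eqref{eq:div}. It is proper
and contains the maximal parabolic set $\Delta^{(0)}\cup\Delta^{(-1)}$, so it
equals that set. Hence all
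\[
q_\alpha:=(t-c)^{-d(\alpha)}p_\alpha,\qquad\alpha\in\Delta,
\]
are monic linear polynomials. The set of their zeros is again $Z$, and
$q_{\alpha+\beta}\mid q_\alpha q_\beta$ because $d$ is additive. So the fibres of
$\alpha\mapsto q_\alpha$ form a regular partition of $\Delta$ with $|Z|$ non-empty
parts. Lemma~\ref{lem:two} gives $|Z|\le2$.

The Cartan term of $r_W$ is the same as in Theorem~\ref{thm:A}. For the root terms
we verify the scalar case of the formula of \cite{Sk}. Write
$I_\alpha=tA(x)F[t]$, where $A$ is a polynomial with $A(0)=1$. The series
\[
\frac{A(x)}{A(y)(x-y)}=\frac1{x-y}+\frac{A(x)-A(y)}{(x-y)A(y)}
\]
has all its coefficients in $y$ inside $I_\alpha$, and the last term is a power
series. So this series is the coefficient of $E_\alpha\ot E_{-\alpha}$ in $r_W$. It
remains to substitute $A=1$, $A=1-a_jx$ and $A=(1-a_1x)(1-a_2x)$.
\end{proof}

\begin{example}\label{ex:square}
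Let $\fg$ have rank at least $2$, and let $a_1\ne a_2$ be non-zero. Take for
$\Delta_1$ the positive roots of $\Delta^{(0)}$ and for $\Delta_2$ the negative
ones, and let $\phi$ be the scalar $a_1$. With $\theta$ the highest root, put
\[
p_\theta=(t-a_1)^2,\qquad
p_\beta=(t-a_1)(t-a_2)\quad\text{for }\beta\in\Delta^{(1)}\setminus\{\theta\}.
\]
Condition \eqref{eq:chain} holds, because $p_{\theta-\gamma}=t-a_1$ and
$p_{\gamma-\theta}=t-a_2$ whenever $\gamma\in\Delta^{(1)}$ and $\theta-\gamma$ is a
root. Every $p_\alpha p_{-\alpha}$ vanishes at $a_1$. So \eqref{eq:WB} is a regular
subalgebra. It is neither of type $0$ nor given by the standard choice.

No $F[x]$-linear automorphism of $\fg[x]$ makes it standard. Such an automorphism
preserves the annihilator of the module $\fg[x,t]/F[x,t]W$ over the Laurent
polynomials $F[x,t]$. Here the annihilator is generated by $(t-a_1)^2(t-a_2)$. For
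a standard choice it contains the quadratic polynomial $p_\beta$, since the
$H_\beta$ with $\beta\in\Delta^{(1)}$ span $\fh$.
\end{example}

\section{Regular decompositions of $\fg\times\fg$ and $L_1$}

\subsection{Decompositions $\fg\times\fg=\fd\oplus\fw$}\label{sec:gxg}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:key} to $R=F\times F$. The ideals of codimension one
are $F\times0$ and $0\times F$. Let $S_+$ and $S_-$ be the corresponding fibres.
Condition (a) says that they form a regular partition.

By Goursat's lemma for vector spaces, any subspace $\fw_\fh\subseteq\fh\times\fh$
is the direct sum of $\ft_+\times\ft_-$, formed from its intersections with the two
factors, and the graph of an isomorphism $\phi\colon\fr_+\to\fr_-$ with
$\fr_\pm\cap\ft_\pm=0$. It is a complement of the diagonal if and only if
$(u,v)\mapsto u-v$ maps it bijectively onto $\fh$. This says that $1-\phi$ is
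injective and that \eqref{eq:C1} holds. The two ideals are idempotent and have
product zero, so the rest of (b) is \eqref{eq:C2}.
\end{proof}

\begin{example}\label{ex:C}
The data $S_+=\Delta$, $\ft_-=\fh$, $\ft_+=\fr_\pm=0$ satisfy $\fh=\fs_++\fs_-$ and
$\ft_+\cap\ft_-=0$. They give the space $\fg_\Delta\times\fh$, which is not a
subalgebra.
\end{example}

\subsection{Decompositions $L_1=\fD\oplus W$ of type $0$}\label{sec:L1}

Proposition~\ref{prop:key} again describes these subalgebras at once. To split
them as in Theorem~\ref{thm:D} we need one standard fact.

\begin{lemma}\label{lem:span}
If $S\subseteq\Delta$ is non-empty and $\Delta\setminus S$ is closed, then the
$H_\alpha$ with $\alpha\in S$ span $\fh$.
\end{lemma}

\begin{proof}
Otherwise all $\alpha\in S$ vanish on some non-zero $h\in\fh$. Then $[h,\fg]$ lies
in the proper subalgebra $\fh\oplus\fg_{\Delta\setminus S}$. But the subalgebra
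generated by $[h,\fg]$ is normalized by $[h,\fg]$ and by the centralizer of $h$.
It is therefore a non-zero ideal, so it equals $\fg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $R=F[t]\times F$. We have $\fD+\fg\ot R=L_1$ and $\fD\cap(\fg\ot R)=\fd$. So the
regular subalgebras of type $0$ are the subalgebras of Proposition~\ref{prop:key}
that are stable under $(t,0)$.

Let $W$ be one of them. Theorem~\ref{thm:C} applies to $\fw:=W\cap(\fg\times\fg)$.
We have $I_\alpha=F[t]\times0$ for $\alpha\in S_+$ and
$I_\alpha=(t-a_\alpha)F[t]\times F$ for $\alpha\in S_-$. Put $a_\alpha:=0$ on
$S_+$, and let $\Delta_i$ be the fibres of $\alpha\mapsto a_\alpha$, with
$\Delta_0$ the fibre over $0$. By (a), the sets $S_+$ and $S_-\cap\Delta_i$ form a
regular partition. Hence the $\Delta_i$ do too, and (i) holds.

The space $J:=\{f\in\fh[t]\mid(f,0)\in W\}$ is an $F[t]$-module with
$J\cap\fh=\ft_+$ and $t\fs_+\subseteq J$. The containments in (b) amount to
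\eqref{eq:C2} together with
\begin{equation}\label{eq:J}
(t-a_{-\alpha})H_\alpha\in J\ \ (\alpha\in S_+),\qquad
(t-a_\alpha)(t-a_{-\alpha})H_\alpha\in J\ \ (\alpha,-\alpha\in S_-).
\end{equation}
We claim that $t\fh\subseteq J+\fh$. If $S_+\ne\emptyset$, this follows from
\eqref{eq:J} and Lemma~\ref{lem:span}. If $S_+=\emptyset$, then
$0\times\fh\subseteq W$ by \eqref{eq:C2}, and the claim follows by decomposing
$(th,0)$ along $\fd\oplus W$.

Choose a complement $\fh'$ of $\ft_+$ in $\fh$ that contains $\ft_-$. By the claim,
the condition $th-\psi(h)\in J$ defines a linear map $\psi\colon\fh\to\fh'$. Then
$\psi(\fs_+)=0$ and $J=\ft_+\oplus W_\psi$. By \eqref{eq:rem},
\begin{equation}\label{eq:test}
f(t)h\in J\iff f(\psi)h\in\ft_+ .
\end{equation}
So the first half of \eqref{eq:J} completes (ii). Applying $\psi$, which kills
$\ft_+$, we get $(\psi-a_\alpha)(\psi-a_{-\alpha})H_\alpha=0$ whenever $\alpha$ or
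$-\alpha$ lies in $S_+$. If both lie in $S_-$, this vector belongs to $\ft_+$ by
\eqref{eq:J} and to $\fh'$ by \eqref{eq:C2}, so it vanishes as well. Thus $W'$ is
as in Theorem~\ref{thm:A}. The space $\fw\oplus(W'\times0)$ is a complement of
$\fd$ contained in $W$, so it equals $W$.

Conversely, take data as in the theorem. Then $W=\fw\oplus(W'\times0)$ is an
$\fh$-invariant complement of $\fd$ whose root components are the ideals $I_\alpha$
above. It is stable under $(t,0)$ because $t\fs_+\subseteq W_\psi$. Condition (a)
holds because the sets $S_+$, $S_+\cup\Delta_i$ and
$S_-\cap(\Delta_i\cup\Delta_j)$ are closed. Again $J=\ft_+\oplus W_\psi$, so
\eqref{eq:test} holds. Together with (ii) and condition \eqref{eq:phi} for $\psi$,
it gives \eqref{eq:J}, and hence (b).

Finally, write $W'=(t-T)\fg[t]$ as in the proof of Theorem~\ref{thm:A}. Since
$(Pv,Pv-v)\in W$, we have $\Pi(0,-v)=-Pv$ and
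$\Pi(t^kv,0)=\Pi(T^kv,0)=(1-P)T^kv$. So \eqref{eq:r} gives
\[
r_W=\frac{y\Omega}{x-y}+\Big(\Big(P+(1-P)\frac{yT}{yT-1}\Big)\ot1\Big)\Omega .
\]
This is the stated formula, because $T=0$ on $\fg_{S_+}$ and $P=0$ on $\fg_{S_-}$.
\end{proof}

\begin{example}\label{ex:D}
Let $\fg=\mathfrak{sl}_2$, $\Delta=\{\pm\alpha\}$ and $a\ne0$. Then
\[
W=\big(\fh[t]\oplus\fg_\alpha[t]\oplus(t-a)\fg_{-\alpha}[t]\big)\times\fg_{-\alpha}
\]
is regular of type $0$, with $S_+=\{\alpha\}$ and $\ft_+=\fh$. The condition
$\psi(\fs_+)=0$ forces $\psi=0$, so $(\psi-a)H_\alpha\ne0$. Hence $\ft_+$ cannot be
replaced by $0$ in (ii).
\end{example}

\begin{remark}\label{rem:D}
By \eqref{eq:r}, the value of $r_W$ at $y=0$ depends only on $\fw$. The terms that
involve $\psi$ and the $a_i$ must therefore vanish at $y=0$. This accounts for the
factors $y$ in Theorem~\ref{thm:D}.
\end{remark}

\appendix
\section{List of notations}

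\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\ \hline
$t$ & the variable $x^{-1}$\\ \hline
$\fD$, $\fd$ & the diagonals in $L_m$ and in $\fg\times\fg$\\ \hline
$\fg_S$, $\Omega_S$ & the parts of $\fg$ and $\Omega$ indexed by
$S\subseteq\Delta$\\ \hline
$W_\fh$, $I_\alpha$ & the weight components of $W$, see \eqref{eq:weights}\\ \hline
$W_\phi$ & the module $(t-\phi)\fh[t]$\\ \hline
$\Pi$ & the projection onto $\fD$ along $W$\\ \hline
$d$, $\Delta^{(j)}$ & the grading of $\Delta$ by the coefficient of $\alpha_i$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{9}

\bibitem{AMS1}
R.~Abedin, S.~Maximov, A.~Stolin,
\emph{Topological Manin pairs and $(n,s)$-type series},
Lett. Math. Phys. 113 (2023); arXiv:2211.08807.

\bibitem{AMS}
R.~Abedin, S.~Maximov, A.~Stolin,
\emph{Generalized classical Yang-Baxter equation and regular decompositions},
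Lett. Math. Phys. 115 (2025), article 50; arXiv:2405.04440.

\bibitem{DCH}
D.~\v{Z}.~\DJ okovi\'c, P.~Check, J.-Y.~H\'ee,
\emph{On closed subsets of root systems},
Canad. Math. Bull. 37 (1994), 338--345.

\bibitem{GS}
I.~Z.~Golubchik, V.~V.~Sokolov,
\emph{One more kind of the classical Yang--Baxter equation},
Funct. Anal. Appl. 34 (2000), 296--298.

\bibitem{Ko}
B.~Kostant,
\emph{Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. 74 (1961), 329--387.

\bibitem{Ma}
S.~Maximov,
\emph{Regular decompositions of finite root systems and simple Lie algebras},
J. Algebra; arXiv:2401.03566.

\bibitem{Pa}
A.~Panasyuk,
\emph{Compatible Lie brackets: towards a classification},
J. Lie Theory 24 (2014), 561--623; arXiv:1208.1642.

\bibitem{Sk}
T.~Skrypnyk,
\emph{Integrable quantum spin chains, non-skew symmetric $r$-matrices and
quasigraded Lie algebras},
J. Geom. Phys. 57 (2006), 53--67.

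\end{thebibliography}

\end{document}
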